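\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\I}{\mathcal I}
\newcommand{\ee}{\mathrm e}
\newcommand{\one}{\mathbf 1}
\newcommand{\vv}{\widehat v}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\TV}{TV}

\title{\bf Efficient inference for ranking with dynamic covariates\\ on sparse hypergraphs}
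\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study inference for the covariate effect in the Plackett--Luce model with dynamic covariates, $n$ unknown utilities and $N$ comparisons. The maximum likelihood estimator is biased, and the existing bias correction is for dense comparison graphs. We show that a conditional likelihood solves the problem with a linear number of comparisons. On expanders, its maximizer is $\sqrt N$-consistent once $N/n$ exceeds a constant. It is asymptotically normal and attains the Cram\'er--Rao bound when $N/n\to\infty$, however slowly. The same holds on random hypergraphs far below the connectivity threshold. These results follow from a finite-sample inequality for arbitrary hypergraphs, arbitrary utilities and deterministic covariates: up to an explicit error, the information left after conditioning on the win counts is at least the value of a truncated least-squares problem. An example shows that the truncation cannot be removed by any choice of estimator. The results also cover the two-way fixed effects logit model.
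\end{abstract}

\tableofcontents

\section{Introduction}

Rankings are commonly explained by giving each object a latent utility. The standard models are the Bradley--Terry (BT) model for pairs \cite{BT} and the Plackett--Luce (PL) model for larger groups \cite{Luce,Plackett}. Dong, Han, Jiang and Xu \cite{Dong} added covariates that vary between comparisons. In their PlusDC model, a set $e$ of $m$ objects is ranked according to
\begin{equation}\label{eq:model}
\P\{j_1\succ\cdots\succ j_m\mid e\}
=\prod_{h=1}^{m-1}\frac{\exp(u^*_{j_h}+X_{e,j_h}^\top v^*)}{\sum_{t=h}^m\exp(u^*_{j_t}+X_{e,j_t}^\top v^*)},
\qquad u^*\in\R^n,\quad v^*\in\R^d.
\end{equation}
The coefficient $v^*$ measures effects such as home advantage, age, or the position in which an option is displayed. Deciding whether such an effect is real requires a test or a confidence interval.

The obstacle is the incidental parameter problem \cite{NS}. With $N$ comparisons, a typical utility is estimated from about $N/n$ observations. This generally leaves a bias of order $n/N$ in the maximum likelihood estimator (MLE) of $v^*$. The bias exceeds the standard error $N^{-1/2}$ whenever $N\ll n^2$, which is the usual situation for ranking data. Dong et al.\ proved consistency of the MLE, and left debiasing and inference on heterogeneous graphs open.

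We solve this problem for $v^*$. Under mild design conditions, a constant number of comparisons per object gives the parametric rate, and any diverging number gives fully efficient inference. In this range the comparison graph may be disconnected and the MLE may not exist. Order $n$ comparisons are needed in general, since pairwise comparisons along a tree do not identify $v^*$.

\subsection{Related work}

The rate for $v^*$ in \cite{Dong} is at best $\sqrt{n\log n/N}$, and it requires all degrees to grow faster than $\log n$. Liu, Lin, Han and Xu \cite{Liu} improved it, for a regularized MLE, to $\sqrt{\log n/N}$ plus $n/N$ times a graph diameter. Yan \cite{Yan} proved asymptotic normality and gave a bias correction for dense pairwise designs. On sparse Erd\H os--R\'enyi graphs that paper proves consistency. Song et al.\ \cite{Song} treat an unknown link function using a special regressor. For inference on utilities without covariates, see \cite{GSZ,HLX}.

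On a bipartite graph, the pairwise case of \eqref{eq:model} is the logit model with two-way fixed effects. Bias corrections for that model and its relatives are available in dense designs \cite{FW,Graham,YJFL}. Orthogonal estimating equations of a fixed higher order \cite{BJW} reduce the bias to a higher power of the error in the fixed effects, so the degrees must still grow polynomially. Conditioning on four-cycles or other small subgraphs removes the fixed effects exactly \cite{Graham,Charbonneau,Jochmans,BD}. This approach generally loses efficiency, and sparse random graphs contain too few short cycles for it to give the parametric rate.

Conditioning on the whole sufficient statistic is classical, and its theory is well understood when the data split into independent strata \cite{Andersen,Chamberlain}. On a large sparse graph, conditioning couples the outcomes through long cycles. To our knowledge, it was not known how much information survives.

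\subsection{Contribution}

\begin{itemize}
\item[(i)] We bound from below the variance of any linear statistic given the win counts, on any hypergraph (Theorem~\ref{thm:var}). Full rankings do not have win counts as a sufficient statistic. We therefore introduce a staggered conditional likelihood, and bound its curvature (Theorem~\ref{thm:curv}).
\item[(ii)] We prove the parametric rate at bounded average degree (Theorem~\ref{thm:rate}). When the average degree diverges, we prove asymptotic normality, efficiency, and the validity of Wald and likelihood ratio inference (Theorem~\ref{thm:eff}). The theorems place no bound on the utilities, the minimum degree or the ratio of degrees.
\item[(iii)] We show that well-conditioned Fisher information alone does not permit the parametric rate (Proposition~\ref{prop:ring}). We verify our conditions from one Laplacian eigenvalue (Proposition~\ref{prop:spec}), and for random hypergraphs with communities and arbitrary degree heterogeneity (Theorem~\ref{thm:random}).
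\end{itemize}

The main step is Theorem~\ref{thm:var}. We reveal the outcomes in random order and write the conditional variance as a sum of increments. Each increment is a weighted sum of squared residuals. An entropy bound shows that the law of the unrevealed win counts barely changes when a win is moved across a typical edge. Correlated sampling then produces a single utility vector that accounts for nearly all the residuals at once.

Several ingredients are borrowed. Revealing random coordinates is the pinning method of \cite{Montanari,RT}. Entropy superadditivity and correlated sampling are used together in the theory of parallel repetition \cite{Raz,Holenstein}, and rounding by correlated sampling appears in \cite{KT,Barak}. Our likelihood is a partial likelihood in the sense of Cox \cite{Cox}.

\subsection{Organization}

Section~\ref{sec:method} defines the estimator and the truncated information. Section~\ref{sec:curv} states the variance and curvature bounds. Section~\ref{sec:inf} treats estimation, inference and computation. Section~\ref{sec:design} verifies the assumptions for deterministic and random designs. The proofs are in the supplementary sections.

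\subsection{Notation}

We write $[n]=\{1,\dots,n\}$, $\|\cdot\|$ for the Euclidean norm, $\one_i$ for the $i$th coordinate vector of $\R^n$, and $a\wedge b$ for a minimum. Shannon entropy, relative entropy and total variation distance are $\Ent$, $\KL$ and $\TV$. The letters $c,C$ denote positive constants that may change between lines. They are absolute unless a dependence is stated.

\section{Methodology}\label{sec:method}

\subsection{The model and its Fisher information}

The comparison hypergraph has vertex set $[n]$ and $N$ edges, which may be repeated. The rankings on different edges are independent and follow \eqref{eq:model}. The hypergraph and covariates are deterministic unless stated otherwise, and $d\le n$.

\begin{assumption}[Bounded edges and covariates]\label{ass:bdd}
Every edge satisfies $2\le|e|\le M$, and $\|X_{e,i}-X_{e,j}\|\le1$ for all $i,j\in e$.
\end{assumption}

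This assumption is in force throughout. The bound $1$ only fixes the units of the covariates.

A ranking on $e$ consists of successive choices $Y_{e1},\dots,Y_{e,|e|-1}$. The \emph{menu} at stage $h$ is the set of objects in $e$ not yet chosen. Let $p_{eh,i}$ be the probability that $Y_{eh}=i$ given the earlier choices on $e$. A \emph{pair} is a triple $(e,i,j)$ with $i<j$ in $e$, and sums without indices run over all pairs. Define
\[
w_{e,ij}=\E\sum_{h=1}^{|e|-1}p_{eh,i}\,p_{eh,j},\qquad W=\sum w_{e,ij},\qquad D=W/n.
\]
Within a factor of two, $W$ is the expected number of choices not won by the favorite. It serves as the effective sample size, and $D$ as the effective average degree. If $M$, $\|u^*\|_\infty$ and $\|v^*\|$ are bounded, then $w_{e,ij}\asymp1$, $W\asymp N$ and $D\asymp N/n$.

For $b\in\R^d$ and $\alpha\in\R^n$, define the residuals
\[
\rho_{e,ij}(b,\alpha)=b^\top(X_{e,i}-X_{e,j})-(\alpha_i-\alpha_j),\qquad i,j\in e.
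\]
The score of the full likelihood in the direction $(-\alpha,b)$ is
\begin{equation}\label{eq:score}
\Psi(b,\alpha)=\sum_e\sum_h\sum_{j\in e}p_{eh,j}\,\rho_{e,Y_{eh}j}(b,\alpha).
\end{equation}
The terms indexed by $(e,h)$ are martingale differences, so $\E\Psi^2=\sum w_{e,ij}\rho_{e,ij}^2$. The efficient information matrix $\I$ for $v^*$ is therefore given by
\begin{equation}\label{eq:I}
b^\top\I b=\min_{\alpha\in\R^n}\sum w_{e,ij}\,\rho_{e,ij}(b,\alpha)^2 .
\end{equation}
Its inverse is the Cram\'er--Rao bound for $v^*$ when $u^*$ is unknown. Taking $\alpha=0$ shows that $\I\preceq WI_d$.

\subsection{The staggered conditional likelihood}

Fix an integer $K\ge M-1$. Give each edge an independent start time $\tau_e$, uniform on $[K]$ and independent of the data. Assign the choice $Y_{eh}$ to \emph{round} $\tau_e+h-1$. Let $\F_r$ be generated by the start times and by the choices in rounds up to $r$.

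Given $\F_{r-1}$, the menus of round $r$ are known and its choices are independent. Summing over these choices, put
\[
S_r=\sum_{(e,h)\text{ in round }r}\one_{Y_{eh}},\qquad
T_r=\sum_{(e,h)\text{ in round }r}X_{e,Y_{eh}}.
\]
The conditional likelihood of the round is proportional to $\exp(u^\top S_r+v^\top T_r)$, so conditioning on the win counts $S_r$ removes $u$. Let $\mathcal Y_r$ be the set of all selections from the menus of round $r$ that have win counts $S_r$. Define
\begin{equation}\label{eq:ell}
\ell(v)=\sum_r\Big[v^\top T_r-\log\sum_{y\in\mathcal Y_r}\exp\{v^\top T_r(y)\}\Big],
\qquad \vv=\operatorname*{arg\,max}_{v\in\R^d}\ell(v).
\end{equation}
The function $\ell$ is concave. For every $v$,
\begin{equation}\label{eq:basic}
-\nabla^2\ell(v)=\sum_r\Cov_v(T_r\mid\F_{r-1},S_r),\qquad \E\exp\{\ell(v)-\ell(v^*)\}=1.
\end{equation}
The second identity holds because the exponential is a product of successive conditional likelihood ratios.

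For pairwise data we take $K=1$, and $\vv$ is the classical conditional MLE. For longer rankings, treating each stage as a separate round would ignore that the stages share their utilities. Staggering recovers this information, because each of the \emph{full rounds} $M-1\le r\le K$ contains a representative sample of all stages. We assume throughout that
\begin{equation}\label{eq:K}
M-1\le K\le n\wedge (D/2).
\end{equation}

\subsection{Truncated information}

\begin{definition}
For $L\ge1$, the \emph{truncated information} in the direction $b$ is
\[
J_L(b)=\inf_{\alpha\in\R^n}\sum w_{e,ij}\,\{\rho_{e,ij}(b,\alpha)^2\wedge L^2\}.
\]
\end{definition}

This is the least-squares problem \eqref{eq:I} with the option of deleting pairs at a price of $L^2$ per unit weight. Thus $J_L(b)\le b^\top\I b$. The two differ substantially only when much of the information is destroyed by deleting a small share of the pairs.

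\section{Curvature of the conditional likelihood}\label{sec:curv}

We begin with one round. Let $E$ be a finite family of nonempty menus $e\subseteq[n]$. Under a law $P$, let the choices $Y_e\in e$ be independent, with $P(Y_e=i)=p_{ei}>0$. Given real numbers $x_{ei}$, put
\[
S=\sum_{e\in E}\one_{Y_e},\qquad T=\sum_{e\in E}x_{eY_e}.
\]

\begin{theorem}[Variance given the win counts]\label{thm:var}
Let $V\ge\max\{2n,\sum p_{ei}p_{ej}\}$ and $L>0$. For every $s$ with $P(S=s)=\ee^{-H}>0$,
\[
\Var(T\mid S=s)\ge\inf_{\alpha\in\R^n}\sum p_{ei}p_{ej}\big\{(x_{ei}-x_{ej}-\alpha_i+\alpha_j)^2\wedge L^2\big\}
-CL^2\sqrt{V\{H+n\log(V/n)\}}.
\]
\end{theorem}

The theorem assumes nothing about the hypergraph, and its leading constant is one. For typical win counts, $H\lesssim n\log(V/n)$. At fixed $L$, the error is then $o(V)$ as soon as $V/n\to\infty$. Since the bound holds separately for each $s$, it controls the observed curvature of $\ell$ uniformly in the parameter.

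\begin{theorem}[Uniform curvature]\label{thm:curv}
Fix $L\ge1$. With probability at least $1-4K\ee^{-n}$, simultaneously for all $v,b\in\R^d$,
\begin{equation}\label{eq:curv}
-b^\top\nabla^2\ell(v)\,b\ \ge\ \Big(1-\frac{M-2}K\Big)J_L(b)
-CL^2W\bigg(\|v-v^*\|+\sqrt{\frac{K\log D}{D}}\bigg).
\end{equation}
\end{theorem}

\section{Estimation and inference}\label{sec:inf}

\subsection{The parametric rate at bounded average degree}

\begin{assumption}[Robust identifiability]\label{ass:robust}
There is $\kappa>0$ such that $J_1(b)\ge\kappa W$ for every unit vector $b$.
\end{assumption}

The assumption says that no combination of the covariates can be imitated by utilities on nearly all pairs. Covariates that vary independently across edges satisfy it on every hypergraph with enough information per object (Proposition~\ref{prop:cov}).

\begin{theorem}[Finite-sample rate]\label{thm:rate}
Under Assumption~\ref{ass:robust}, there are $c,C>0$, depending only on $\kappa$, $M$ and $d$, with the following property. If $K\log D\le cD$ and $0<t\le c\sqrt W$, then with probability at least $1-C\ee^{-ct^2}-4K\ee^{-n}$ the estimator $\vv$ exists, is unique, and satisfies
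\[
\|\vv-v^*\|\le t/\sqrt W .
\]
\end{theorem}

With $K=M-1$, the theorem only asks that $D$ exceed a constant. Since $\I\preceq WI_d$, the rate has the order of the Cram\'er--Rao bound.

\subsection{Asymptotic normality and efficiency}

We now let $n\to\infty$ with $M$ and $d$ fixed. The hypergraph, the covariates, the parameters and $K$ may all depend on $n$.

\begin{assumption}[Nondegeneracy]\label{ass:nondeg}
$\I\succeq\kappa WI_d$ for a fixed $\kappa>0$.
\end{assumption}

\begin{assumption}[Stability]\label{ass:stable}
There is a sequence $L=L_n\ge1$ such that
\[
\frac{L^4K\log D}{D}\to0\qquad\text{and}\qquad\sup_{\|b\|=1}\{b^\top\I b-J_L(b)\}=o(W).
\]
\end{assumption}

Assumption~\ref{ass:nondeg} follows from Assumption~\ref{ass:robust}. For bounded parameters it also follows from the incoherence and nondegeneracy conditions in \cite[Assumptions 4 and 5]{Dong}. Section~\ref{sec:design} shows that Assumption~\ref{ass:stable} holds for all covariates under weak expansion conditions.

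\begin{theorem}[Efficient inference]\label{thm:eff}
Suppose that Assumptions~\ref{ass:nondeg} and \ref{ass:stable} hold, and that either $M=2$ or $K\to\infty$. Then $\vv$ exists and is unique with probability tending to one. With $\widehat\I=-\nabla^2\ell(\vv)$,
\[
\I^{1/2}(\vv-v^*)\Rightarrow\mathcal N(0,I_d),\qquad
\I^{-1/2}\,\widehat\I\,\I^{-1/2}\xrightarrow{\ \P\ }I_d,\qquad
2\{\ell(\vv)-\ell(v^*)\}\Rightarrow\chi^2_d .
\]
\end{theorem}

Thus $\vv$ attains the Cram\'er--Rao bound of the full model. The usual Wald intervals and likelihood ratio regions are valid, and they require neither a bias correction nor an estimate of any utility.

\subsection{Fisher information alone is not enough}

Place $n$ teams on a ring, and let team $i$ host team $i+1$ (modulo $n$) in $m$ games. The only covariate is the indicator of the home team, and $N=mn$. Let $\Theta$ be the set of $(u,v)$ for which all winning probabilities in these games lie in $[1/3,2/3]$. The differences $\alpha_i-\alpha_{i+1}$ sum to zero around the ring. Hence $\I\ge2N/9$ throughout $\Theta$, and Assumption~\ref{ass:nondeg} holds.

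\begin{proposition}\label{prop:ring}
If $n\ge10^{2m+6}$, then every estimator $\widetilde v$ satisfies
\[
\sup_{(u,v)\in\Theta}\P_{u,v}\{|\widetilde v-v|\ge10^{-m-3}\}\ge1/4.
\]
\end{proposition}

For fixed $m$, no estimator is uniformly consistent. For $m=\lfloor\varepsilon\log_{10}n\rfloor$ with $\varepsilon<1/2$, every degree diverges, yet the error is at least of order $n^{-\varepsilon}$. So Assumption~\ref{ass:nondeg} cannot replace Assumption~\ref{ass:robust} in Theorem~\ref{thm:rate}, and $D\to\infty$ cannot replace Assumption~\ref{ass:stable} in Theorem~\ref{thm:eff}, whatever estimator is used. The truncated information detects the difficulty: the choice $\alpha_i=-i$ gives $J_L(1)\le mL^2/4$.

\subsection{Computation}

Form a square matrix with one row for each choice in round $r$ and $S_{r,i}$ columns for object $i$. Its entry is $\exp(X_{e,i}^\top v)$ if $i$ is on the menu, and zero otherwise. The inner sum in \eqref{eq:ell} is the permanent of this matrix divided by $\prod_iS_{r,i}!$. The permanent of a nonnegative matrix has a fully polynomial randomized approximation scheme \cite{JSV}. Therefore $\ell(v)$ can be evaluated to additive error $1/N$ in polynomial time, with high probability.

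Suppose that $d$ is fixed and $\|v^*\|\le R$ for a known constant $R$. The function $\ell$ is $MN$-Lipschitz. A search over a grid of mesh $N^{-2}$ in the ball of radius $R+1$ thus finds a point within $O(1/N)$ of the maximum value on that ball. In the setting of Theorem~\ref{thm:eff}, concavity and \eqref{eq:curv} place this point within $o_\P(W^{-1/2})$ of $\vv$. Efficient estimation and the likelihood ratio test are therefore available in polynomial time.

\section{Inference under deterministic and random designs}\label{sec:design}

\subsection{Deterministic designs}

Consider the graph in which $\{i,j\}$ has weight $\sum_{e\ni i,j}w_{e,ij}$, with isolated vertices removed. Let $0=\lambda_1\le\lambda_2\le\cdots\le2$ be the eigenvalues of its normalized Laplacian.

\begin{proposition}[A spectral criterion]\label{prop:spec}
For every $k\ge1$ with $\lambda_{k+1}>0$, every $L\ge2$ and every unit vector $b$,
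\[
b^\top\I b-J_L(b)\le\frac{Ck^2W}{\lambda_{k+1}L^2}.
\]
Consequently, Assumption~\ref{ass:stable} holds for arbitrary covariates whenever
\begin{equation}\label{eq:speccond}
\frac{k^4K\log D}{\lambda_{k+1}^2D}\to0.
\end{equation}
\end{proposition}

Suppose that $k$ is bounded and $\lambda_{k+1}$ is bounded below. Then \eqref{eq:speccond} holds for any $D\to\infty$, provided $K$ grows slowly enough. In this case Assumption~\ref{ass:nondeg} also implies Assumption~\ref{ass:robust}: take $L$ to be a large constant and use $J_1\ge J_L/L^2$. The graph may consist of $k$ communities with arbitrarily few comparisons between them.

The quantities $W$, $b^\top\I b$ and $J_L(b)$ add over connected components, so the proposition can be applied to each component separately. This covers any number of separate leagues. It also covers utilities that change freely between seasons, by treating each object--season combination as a vertex.

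\subsection{Random designs}

In this subsection, constants may depend on $M$, $R$ and $\sigma$.

\begin{proposition}[Random covariates]\label{prop:cov}
Let the hypergraph and $u^*$ be arbitrary, and let $\|v^*\|\le R$. Suppose that the arrays $(X_{e,i})_{i\in e}$ are independent across edges, and that $\Cov(X_{e,i}-X_{e,j})\succeq\sigma^2I_d$ for every pair, where $\sigma>0$. Let $W_0$ be the value of $W$ at the parameter $(u^*,0)$. If $W_0\ge Cn$, then $W\asymp W_0$, and Assumption~\ref{ass:robust} holds with $\kappa=c$ with probability at least $1-\ee^{-n}$.
\end{proposition}

Next let the edges be finitely many independent random subsets of $[n]$, with arbitrary laws. Each has size between $2$ and $M$, or is empty and discarded. Let $\bar w_{ij}$ be the expected number of edges containing both $i$ and $j$, and put $\bar D=n^{-1}\sum_{i<j}\bar w_{ij}$. Let $\bar\lambda_{k+1}$ be the $(k+1)$th normalized Laplacian eigenvalue for the weights $\bar w$.

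\begin{theorem}[Efficient inference on random hypergraphs]\label{thm:random}
Fix $k$, and suppose that $\|u^*\|_\infty\le R$ and $\|v^*\|\le R$. Suppose that $M-1\le K\le n$, that either $M=2$ or $K\to\infty$, and that
\[
\bar D\to\infty,\qquad\frac{K\log\bar D}{\bar\lambda_{k+1}^2\,\bar D}\to0.
\]
Let the covariates depend on the hypergraph in any way such that Assumption~\ref{ass:nondeg} holds with probability tending to one, for example as in Proposition~\ref{prop:cov}. Then all conclusions of Theorem~\ref{thm:eff} hold.
\end{theorem}

\begin{remark}
Suppose that $\bar w_{ij}\asymp\theta_i\theta_jB_{z_iz_j}$, with block labels $z_i\in[k]$, arbitrary degree parameters $\theta_i>0$, and an arbitrary symmetric nonnegative matrix $B$. The weight matrix on the right is a matrix of rank at most $k$ minus a nonnegative diagonal matrix, so it has at most $k$ positive eigenvalues. The Courant--Fischer formula gives $\bar\lambda_{k+1}\gtrsim1$. Hence \emph{any diverging average degree suffices}.

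This class includes Erd\H os--R\'enyi hypergraphs and the hypergraph stochastic block model, for which \cite{Dong} proved consistency with degrees $\gg(\log n)^5$. In the nonuniform model of \cite{Dong}, one has $\xi_-\lesssim n\bar w_{ij}\lesssim\xi_+$, and so $\bar\lambda_2\gtrsim\xi_-/\xi_+$. It is then enough that $\xi_-\to\infty$ and $K\xi_+^2\log\xi_-/\xi_-^3\to0$. For slowly growing $K$, this is weaker than their consistency condition $\xi_+^4(\log n)^5/\xi_-^5\to0$.
\end{remark}

\section{Discussion}

We have shown that the covariate effect in the PlusDC model can be estimated efficiently with far fewer comparisons than are needed to estimate all utilities consistently. The relevant property of the design is that its information survives the deletion of a small share of the comparisons.

Three questions remain. First, our results concern $v^*$ and do not give confidence intervals for individual utilities. Second, Proposition~\ref{prop:ring} shows that some condition like stability is needed, but we do not claim that Assumption~\ref{ass:stable} is necessary for each design. Third, the algorithm above is polynomial but not intended for practical use, and we report no numerical experiments. Fast samplers for the conditional law would be valuable.

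\appendix
\section*{Supplementary}

Section~\ref{app:aux} contains three auxiliary lemmas. Sections~\ref{app:curv}, \ref{app:inf} and \ref{app:design} prove the results of Sections~\ref{sec:curv}, \ref{sec:inf} and \ref{sec:design}, respectively.

\section{Auxiliary lemmas}\label{app:aux}

\begin{lemma}[Uniform law of large numbers]\label{lem:ulln}
Consider finitely many independent random blocks, indexed by $e$. Block $e$ is a finite family $(\omega_{ea},z_{ea})_a$ with $z_{ea}\in\R^q$, $\omega_{ea}\ge0$ and $\sum_a\omega_{ea}\le1$. Let $V\ge\E\sum_{e,a}\omega_{ea}$, and put
\[
F(\beta)=\sum_{e,a}\omega_{ea}\{(z_{ea}^\top\beta)^2\wedge1\},\qquad \Xi=\sup_{\beta\in\R^q}|F(\beta)-\E F(\beta)|.
\]
Then $\E\Xi\le C\sqrt{qV}$. If $V\ge q$, then $\Xi\le C\sqrt{qV}$ with probability at least $1-\ee^{-q}$.
\end{lemma}

\begin{proof}
By continuity, the supremum may be taken over rational $\beta$. Linear functions clipped to $[-1,1]$ form a VC-subgraph class of index $O(q)$, and squaring is Lipschitz on $[-1,1]$. Hence, for every probability measure $Q$, the functions $f_\beta(z)=(z^\top\beta)^2\wedge1$ have $L^2(Q)$ covering numbers at most $(2/\varepsilon)^{Cq}$ for $0<\varepsilon<1$ \cite[Theorem 2.6.7, Lemmas 2.6.15 and 2.6.18]{VW}.

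Symmetrize with one random sign per block, and condition on the blocks. Put $\widehat V=\sum_{e,a}\omega_{ea}$, and let $Q$ give mass $\omega_{ea}/\widehat V$ to $z_{ea}$. By Cauchy--Schwarz,
\[
\sum_e\Big\{\sum_a\omega_{ea}(f_\beta-f_{\beta'})(z_{ea})\Big\}^2\le\widehat V\,\|f_\beta-f_{\beta'}\|_{L^2(Q)}^2 .
\]
Since $f_0=0$, Dudley's entropy bound gives $\E\Xi\le C\,\E(q\widehat V)^{1/2}\le C\sqrt{qV}$.

Each block contributes a number in $[0,1]$ to $F(\beta)$, so $\Var F(\beta)\le V$. Talagrand's inequality for independent summands \cite[Theorem 1.1]{KR} gives
\[
\P\{\Xi\ge\E\Xi+x\}\le\exp\{-x^2/(2V+4\E\Xi+3x)\}.
\]
Take $x$ to be a large multiple of $\sqrt{qV}$.
\end{proof}

The next lemma is known \cite{KT,Holenstein}. We include its short proof.

\begin{lemma}[Correlated sampling]\label{lem:corr}
For probability laws $\nu_1,\dots,\nu_n$ on a finite set, there are random variables $Z_i\sim\nu_i$ such that $\P\{Z_i\ne Z_j\}\le2\TV(\nu_i,\nu_j)$ for all $i,j$.
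\end{lemma}

\begin{proof}
Let $\xi_z$ be independent standard exponential variables, and let $Z_i$ minimize $\xi_z/\nu_i(z)$. For $z$ in the supports of both $\nu_i$ and $\nu_j$,
\[
\P\{Z_i=Z_j=z\}=\bigg[\sum_y\max\Big\{\frac{\nu_i(y)}{\nu_i(z)},\frac{\nu_j(y)}{\nu_j(z)}\Big\}\bigg]^{-1}
\ge\frac{\nu_i(z)\wedge\nu_j(z)}{1+\TV(\nu_i,\nu_j)}.
\]
The sum over $z$ is at least $(1-\TV)/(1+\TV)\ge1-2\TV$.
\end{proof}

\begin{lemma}[Entropy of win counts]\label{lem:ent}
In the setting of Theorem~\ref{thm:var}, put $S_A=\sum_{e\in A}\one_{Y_e}$ for $A\subseteq E$.
\begin{itemize}
\item[(a)] With probability at least $1-2\ee^{-n}$, the observed value $s$ of $S$ satisfies $-\log P(S=s)\le Cn\log(V/n)$.
\item[(b)] If $\KL(\mu\|P)\le H$, then $\Ent_\mu(S_A)\le H+Cn\log(V/n)$ for every $A\subseteq E$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $i_e$ be a most likely choice on $e$, and let $U$ count the menus with $Y_e\ne i_e$. We have $1-p_{ei_e}\le1-\sum_ip_{ei}^2=2\sum_{i<j}p_{ei}p_{ej}$. Therefore $\E_P\ee^U\le\ee^{4V}$.

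Let $\gamma$ be the law on $\Z^n$ proportional to $\exp(-n\|z\|_1/V)$. Its normalizing constant is at most $(1+2V/n)^n$. Put $c_A=\sum_{e\in A}\one_{i_e}$. Since $\|S_A-c_A\|_1\le2U$,
\begin{equation}\label{eq:code}
-\log\gamma(S_A-c_A)\le2nU/V+n\log(1+2V/n).
\end{equation}
For (a), Markov's inequality gives $P(U>5V)\le\ee^{-V}\le\ee^{-n}$. The values $s$ with $P(S=s)<\ee^{-n}\gamma(s-c_E)$ have total probability at most $\ee^{-n}$. Outside these two events, \eqref{eq:code} gives the claim.

For (b), the variational formula for relative entropy gives $\E_\mu U\le H+4V$. By Gibbs' inequality, $\Ent_\mu(S_A)$ is at most the $\mu$-expectation of the left side of \eqref{eq:code}. The claim follows because $2n\le V$.
\end{proof}

\section{Curvature of the conditional likelihood}\label{app:curv}

\subsection{Proof of Theorem~\ref{thm:var}}

Let $\mu=P(\,\cdot\mid S=s)$, so that $\KL(\mu\|P)=H$. Write
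\[
\omega_e=\sum_{i<j}p_{ei}p_{ej},\qquad
f_e(\alpha)=\sum_{i<j}p_{ei}p_{ej}\{(x_{ei}-x_{ej}-\alpha_i+\alpha_j)^2\wedge L^2\},\qquad
J=\inf_\alpha\sum_{e\in E}f_e(\alpha).
\]
For $A\subseteq E$, let $\nu_A$ be the law of $S_A$ under $\mu$, and define
\[
g(A)=\E_\mu\Var_\mu(T\mid Y_{E\setminus A}),\qquad
\phi_A(z)=\E_P\Big[\sum_{e\in A}x_{eY_e}\ \Big|\ S_A=z\Big].
\]
We set $\phi_A(z)=0$ if $P(S_A=z)=0$. Note that $g(\emptyset)=0$ and $g(E)=\Var(T\mid S=s)$.

\subsubsection*{\underline{Step I}: An entropy budget}

Let $\Delta(A,e)$ be the relative entropy of the $\mu$-law of $(S_A,Y_e)$ with respect to $\nu_A\otimes p_e$. Relative entropy with respect to a product measure is at least the sum of the marginal relative entropies. Applying this conditionally on $S_A$ gives
\begin{equation}\label{eq:budget}
\sum_{e\in E}\Delta(A,e)\le\E_\mu\KL\big(\mu(\,\cdot\mid S_A)\,\big\|\,P\big)=H+\Ent_\mu(S_A)\le H'
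\end{equation}
for every $A$. Here $H'=2H+Cn\log(V/n)$, by Lemma~\ref{lem:ent}(b).

\subsubsection*{\underline{Step II}: The variance added by one menu}

Fix $A$ and $e\notin A$. Put $B=A\cup\{e\}$ and $p_i=p_{ei}$. Under $\mu$, the variables $Y_{E\setminus B}$ determine $z=S_B$, and the conditional law of $Y_B$ is $P(\,\cdot\mid S_B=z)$. The conditional probability of $Y_e=i$ is therefore $p_im_i(z)/\nu_B(z)$, where
\[
m_i(z)=\mu(S_B=z,\ Y_e=i)/p_i .
\]
If $Y_e=i$ is revealed as well, the conditional mean of $T$ is $x_{ei}+\phi_A(z-\one_i)$ plus a term not depending on $i$. Define
\[
r_{ij}(z)=x_{ei}-x_{ej}+\phi_A(z-\one_i)-\phi_A(z-\one_j).
\]
By the law of total variance,
\begin{equation}\label{eq:incr}
g(B)-g(A)=\sum_{i<j}p_ip_j\sum_{z:\,\nu_B(z)>0}\frac{m_i(z)m_j(z)}{\nu_B(z)}\,r_{ij}(z)^2 .
\end{equation}

For each $i\in[n]$, let $\nu_{A,i}$ be the $\mu$-law of $S_A+\one_i$. For $i\in e$, put
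\[
a_i=\|\sqrt{m_i}-\sqrt{\nu_{A,i}}\|,\qquad a_i'=\|\sqrt{m_i}-\sqrt{\nu_B}\|.
\]
The squared Hellinger distance, $\sum_z(\sqrt{P_1(z)}-\sqrt{P_2(z)})^2$, is at most $\KL(P_1\|P_2)$, and its square root is at least $\TV(P_1,P_2)$. Since $p_im_i(z)=\mu(S_A=z-\one_i,\,Y_e=i)$, we obtain
\begin{equation}\label{eq:hell}
\sum_ip_ia_i^2\le\Delta(A,e),\qquad\sum_ip_ia_i'^2\le\Delta(B,e),\qquad\TV(\nu_{A,i},\nu_B)\le a_i+a_i'.
\end{equation}

For $x,y\ge0$ we have $xy\ge1-(1-x)_+-(1-y)_+$. Hence
\[
m_im_j/\nu_B\ge\nu_B-(\nu_B-m_i)_+-(\nu_B-m_j)_+.
\]
Moreover, $\sum_z(\nu_B-m_i)_+\le2\sum_z\sqrt{\nu_B}\,|\sqrt{\nu_B}-\sqrt{m_i}|\le2a_i'$. Truncating $r_{ij}^2$ at $L^2$ in \eqref{eq:incr} and then using these bounds gives
\begin{equation}\label{eq:incr2}
g(B)-g(A)\ge\sum_{i<j}p_ip_j\Big[\sum_z\nu_B(z)\{r_{ij}(z)^2\wedge L^2\}-2L^2(a_i'+a_j')\Big].
\end{equation}

\subsubsection*{\underline{Step III}: One utility vector for all menus}

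Apply Lemma~\ref{lem:corr} to $\nu_{A,1},\dots,\nu_{A,n}$, and define the random vector
\[
\alpha^A_i=-\phi_A(Z_i-\one_i),\qquad i\in[n].
\]
This vector does not depend on $e$. On the event $Z_i=Z_j$,
\[
x_{ei}-x_{ej}-\alpha^A_i+\alpha^A_j=r_{ij}(Z_i).
\]
It follows that
\begin{align*}
\E\{(x_{ei}-x_{ej}-\alpha^A_i+\alpha^A_j)^2\wedge L^2\}
\le{}&\sum_z\nu_B(z)\{r_{ij}(z)^2\wedge L^2\}\\
&+L^2\TV(\nu_{A,i},\nu_B)+2L^2\TV(\nu_{A,i},\nu_{A,j}).
\end{align*}
By \eqref{eq:hell}, the last line is at most $3L^2(a_i+a_i'+a_j+a_j')$. Substitution in \eqref{eq:incr2} yields
\[
g(B)-g(A)\ge\E f_e(\alpha^A)-5L^2\sum_ip_i(1-p_i)(a_i+a_i').
\]
Since $\sum_ip_i(1-p_i)^2\le2\omega_e$, Cauchy--Schwarz and \eqref{eq:hell} give
\begin{equation}\label{eq:incr3}
g(A\cup\{e\})-g(A)\ge\E f_e(\alpha^A)-8L^2\Big\{\sqrt{\omega_e\Delta(A,e)}+\sqrt{\omega_e\Delta(A\cup\{e\},e)}\Big\}.
\end{equation}

\subsubsection*{\underline{Step IV}: Summing the increments}

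Let $A_t$ contain each menu independently with probability $t\in(0,1)$. Differentiating the polynomial $t\mapsto\E g(A_t)$ and integrating gives
\begin{equation}\label{eq:russo}
g(E)=\int_0^1\frac1{1-t}\,\E\sum_{e\notin A_t}\{g(A_t\cup\{e\})-g(A_t)\}\,dt.
\end{equation}
We insert \eqref{eq:incr3} and bound its three terms.

Because $\alpha^A$ is the same for all $e\notin A$, we have $\sum_{e\notin A}\E f_e(\alpha^A)\ge\inf_\alpha\sum_{e\notin A}f_e(\alpha)$. Apply Lemma~\ref{lem:ulln} with weights $p_{ei}p_{ej}\mathbb I\{e\notin A_t\}$, vectors $(x_{ei}-x_{ej},\one_j-\one_i)/L\in\R^{n+1}$, and $\beta=(1,\alpha)$. This gives
\[
\frac1{1-t}\,\E\inf_\alpha\sum_{e\notin A_t}f_e(\alpha)\ge J-CL^2\sqrt{\frac{nV}{1-t}} .
\]
For the other two terms, Cauchy--Schwarz and \eqref{eq:budget} give
\begin{gather*}
\frac1{1-t}\,\E\sum_{e\notin A_t}\sqrt{\omega_e\Delta(A_t,e)}\le\sqrt{\frac{VH'}{1-t}},\\
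\frac1{1-t}\,\E\sum_{e\notin A_t}\sqrt{\omega_e\Delta(A_t\cup\{e\},e)}
=\frac1t\,\E\sum_{e\in A_t}\sqrt{\omega_e\Delta(A_t,e)}\le\sqrt{\frac{VH'}{t}} .
\end{gather*}
The singularities at $0$ and $1$ are integrable, and $n\le CH'$. Hence \eqref{eq:russo} gives $g(E)\ge J-CL^2\sqrt{VH'}$. \qed

\subsection{Proof of Theorem~\ref{thm:curv}}

Put $\delta=\|v-v^*\|$. We may assume $\delta\le1$, since otherwise the right side of \eqref{eq:curv} is negative for $C\ge1$.

Fix a full round $r$. Set $w^r_{e,ij}=p_{eh,i}p_{eh,j}$ if some stage $h$ of edge $e$ lies in round $r$, and $w^r_{e,ij}=0$ otherwise. Let $W_r$ and $J^r_L$ be the total weight and the truncated information computed from $w^r$. These weights are $\F_{r-1}$-measurable and independent across edges. Each stage of each edge falls in round $r$ with probability $1/K$, so $\E w^r_{e,ij}=w_{e,ij}/K$. By \eqref{eq:K}, $W/K\ge2n\ge n+d$.

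Let $P_v$ be the law of round $r$ given $\F_{r-1}$ under the parameter $(u^*,v)$, and let $s$ be the observed value of $S_r$. With probability at least $1-4\ee^{-n}$, the following three statements hold:
\begin{gather}
J^r_L(b)\ge J_L(b)/K-CL^2\sqrt{nW/K}\quad\text{for all }b,\label{eq:e1}\\
W_r\le3W/K,\qquad -\log P_{v^*}(S_r=s)\le Cn\log D.\label{eq:e2}
\end{gather}
The first is Lemma~\ref{lem:ulln} with $\beta=(b,\alpha)$. The second follows from $\E\ee^{W_r}\le\ee^{2W/K}$. The third is Lemma~\ref{lem:ent}(a), applied conditionally on $\F_{r-1}$ with $V=3W/K$. The rest of the argument is deterministic.

Passing from $v^*$ to $v$ multiplies each choice probability by a factor in $[\ee^{-\delta},\ee^{\delta}]$. For one menu with probabilities $p_i$ under $v^*$ and $p_i^v$ under $v$,
\[
\sum_i\frac{p_i^2}{p_i^v}=1+2\sum_{i<j}p_ip_j\big[\cosh\{(v-v^*)^\top(X_{e,i}-X_{e,j})\}-1\big]\le1+2\delta^2\sum_{i<j}p_ip_j .
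\]
By Cauchy--Schwarz and independence, $P_{v^*}(S_r=s)^2\le P_v(S_r=s)\exp(2\delta^2W_r)$. With \eqref{eq:e2}, this gives
\[
-\log P_v(S_r=s)\le Cn\log D+6\delta^2W/K .
\]
Apply Theorem~\ref{thm:var} to $P_v$, with $x_{ei}=b^\top X_{e,i}$ and $V=3\ee^2W/K$. We obtain
\[
\Var_v(b^\top T_r\mid\F_{r-1},S_r)\ge\ee^{-2\delta}J^r_L(b)-\frac{CL^2W}{K}\bigg(\delta+\sqrt{\frac{K\log D}D}\bigg).
\]
Since $J_L^r(b)\le3L^2W/K$, the factor $\ee^{-2\delta}$ can be absorbed into the error term. By \eqref{eq:e1}, we may then replace $J^r_L(b)$ by $J_L(b)/K$.

Take a union bound over the $K-M+2$ full rounds and sum their contributions to \eqref{eq:basic}. The remaining rounds contribute nonnegative terms. This proves \eqref{eq:curv}. \qed

\section{Estimation and inference}\label{app:inf}

Write $G=\nabla\ell(v^*)=\sum_rG_r$, where $G_r=T_r-\E[T_r\mid\F_{r-1},S_r]$.

\begin{lemma}\label{lem:mgf}
For every unit vector $b$ and $|\theta|\le1/(4\sqrt M)$, we have $\E\exp(\theta b^\top G)\le\exp(16\theta^2W)$.
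\end{lemma}

\begin{proof}
Define $W_r$ as above for every round, and put $\xi_r=b^\top(T_r-\E[T_r\mid\F_{r-1}])$. Given $\F_{r-1}$, this is a sum of independent centered variables bounded by $1$, with total variance at most $W_r$. So $\E[\ee^{\theta\xi_r}\mid\F_{r-1}]\le\ee^{\theta^2W_r}$ for $|\theta|\le1$. Since $b^\top G_r=\xi_r-\E[\xi_r\mid\F_{r-1},S_r]$, the Cauchy--Schwarz and Jensen inequalities give
\[
\E[\ee^{\theta b^\top G_r}\mid\F_{r-1}]\le\ee^{4\theta^2W_r},\qquad|\theta|\le1/2.
\]
Put $\widehat W=\sum_rW_r$. Iterating over the rounds shows that $\E\exp(2\theta b^\top G-16\theta^2\widehat W)\le1$ for $|\theta|\le1/4$.

The variable $\widehat W$ has mean $W$, and is a sum over edges of independent terms in $[0,M/2]$. Thus $\E\exp(16\theta^2\widehat W)\le\exp(32\theta^2W)$ when $16\theta^2\le1/M$. A further application of Cauchy--Schwarz finishes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rate}}

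Apply Theorem~\ref{thm:curv} with $L=1$, and note that $1-(M-2)/K\ge1/M$. If $c$ is small enough, then on the event of that theorem
\[
-\nabla^2\ell(v)\succeq\frac{\kappa W}{2M}I_d\qquad\text{whenever }\|v-v^*\|\le c.
\]
On the sphere $\|v-v^*\|=t/\sqrt W$ we therefore have
\[
\ell(v)-\ell(v^*)\le\frac{t\|G\|}{\sqrt W}-\frac{\kappa t^2}{4M}.
\]
By Lemma~\ref{lem:mgf} and a Chernoff bound for each coordinate of $G$, the right side is negative with probability at least $1-2d\,\ee^{-ct^2}$. The concave function $\ell$ then has a global maximizer inside the sphere. It is unique because $\ell$ is strictly concave there. \qed

\subsection{Proof of Theorem~\ref{thm:eff}}

It suffices to argue along subsequences on which $\I/W\to\Sigma$. The limit is positive definite by Assumption~\ref{ass:nondeg}. Assumption~\ref{ass:stable} implies $L^2=o(\sqrt W)$, and \eqref{eq:K} implies $K\ee^{-n}\to0$. Hence, for each fixed $t_0$, Theorem~\ref{thm:curv} shows that with probability tending to one,
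\begin{equation}\label{eq:local}
-W^{-1}\nabla^2\ell(v)\succeq\Sigma-o(1)I_d\qquad\text{for all }\|v-v^*\|\le t_0/\sqrt W.
\end{equation}

\subsubsection*{\underline{Stage I}: The conditional score is the efficient score}

Fix a unit vector $b$. Let $\alpha$ attain the minimum in \eqref{eq:I}, and abbreviate $\rho=\rho(b,\alpha)$ and $\Psi=\Psi(b,\alpha)$. The part of $\Psi$ coming from round $r$ is
\[
\Psi_r=b^\top T_r-\alpha^\top S_r-\E[b^\top T_r-\alpha^\top S_r\mid\F_{r-1}].
\]
It decomposes as $\Psi_r=\E[\Psi_r\mid\F_{r-1},S_r]+b^\top G_r$. All these summands, over all rounds, are martingale differences for the filtration that reveals $S_r$ before the rest of round $r$. They are therefore orthogonal, and
\[
\E(\Psi-b^\top G)^2=\E\Psi^2-\E(b^\top G)^2=b^\top\I b-\E[-b^\top\nabla^2\ell(v^*)b]=o(W).
\]
The last step uses \eqref{eq:local} and $-\nabla^2\ell\succeq0$.

Next, using the same $\alpha$ in the definition of $J_L$ gives
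\[
\sum w_{e,ij}(\rho_{e,ij}^2-L^2)_+\le b^\top\I b-J_L(b)=o(W).
\]
Hence $\sum w_{e,ij}\rho_{e,ij}^2\,\mathbb I\{|\rho_{e,ij}|>2L\}=o(W)$. Let $\Psi'$ be obtained from \eqref{eq:score} by replacing $\rho$ with $\rho\,\mathbb I\{|\rho|\le2L\}$. The truncated residual is still antisymmetric in $(i,j)$, so the terms remain martingale differences. By Jensen's inequality,
\[
\E(\Psi-\Psi')^2\le2\sum w_{e,ij}\rho_{e,ij}^2\,\mathbb I\{|\rho_{e,ij}|>2L\}=o(W).
\]
The variable $\Psi'$ is a sum over edges of independent centered terms bounded by $2LM=o(\sqrt W)$. Its variance is $b^\top\I b+o(W)$. The Lindeberg theorem and the Cram\'er--Wold device now give
\begin{equation}\label{eq:clt}
Z_n:=G/\sqrt W\Rightarrow\mathcal N(0,\Sigma).
\end{equation}

\subsubsection*{\underline{Stage II}: The likelihood is locally quadratic}

For $t\in\R^d$, write
\[
\ell(v^*+t/\sqrt W)-\ell(v^*)=t^\top Z_n-\Lambda_n(t).
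\]
By \eqref{eq:ell}, for each data set $\Lambda_n$ is the cumulant generating function of a bounded centered random vector. That vector is $W^{-1/2}\sum_r(T_r'-\E T_r')$, where the $T'_r$ are independent draws from the observed conditional laws of $T_r$ under $v^*$. In particular, $\Lambda_n\ge0$.

Fix $t$, and put
\[
R_n=\exp\{t^\top Z_n-\Lambda_n(t)\},\qquad R_n'=\exp\{t^\top Z_n-t^\top\Sigma t/2\}.
\]
Both are at most $\exp(t^\top Z_n)$, so both are bounded in $L^2$ by Lemma~\ref{lem:mgf}. By \eqref{eq:basic}, $\E R_n=1$. By \eqref{eq:clt}, $\E R_n'\to1$. By \eqref{eq:local}, $R_n\le(1+o(1))R'_n$ with probability tending to one, and so $\E(R_n-R_n')_+\to0$. Therefore
\[
\E|R_n-R_n'|=2\,\E(R_n-R_n')_++\E R_n'-\E R_n\to0.
\]
Since $\log R_n'$ is tight, $\Lambda_n(t)\to t^\top\Sigma t/2$ in probability.

We upgrade this to convergence of derivatives. Realize the data sets on one probability space. Every subsequence has a further subsequence along which the convergence holds almost surely at all rational $t$. By convexity, $\Lambda_n$ is then bounded on every real cube, uniformly in $n$. The modulus of a moment generating function at $z\in\mathbb C^d$ is at most its value at $\operatorname{Re}z$. Thus the entire functions extending $\ee^{\Lambda_n}$ are locally uniformly bounded. By Montel's theorem and the identity theorem, they converge locally uniformly, with all derivatives, to $\exp(z^\top\Sigma z/2)$. Consequently, for every $t_0$,
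\begin{equation}\label{eq:C2}
\sup_{\|t\|\le t_0}\Big\{|\Lambda_n(t)-t^\top\Sigma t/2|+\|\nabla\Lambda_n(t)-\Sigma t\|+\|\nabla^2\Lambda_n(t)-\Sigma\|\Big\}\xrightarrow{\ \P\ }0.
\end{equation}

By \eqref{eq:clt}, \eqref{eq:C2} and concavity, a unique maximizer exists with probability tending to one, and
\[
\sqrt W(\vv-v^*)=\Sigma^{-1}Z_n+o_\P(1).
\]
Evaluating \eqref{eq:C2} at this point gives $\widehat\I/W\to\Sigma$ in probability and $2\{\ell(\vv)-\ell(v^*)\}=Z_n^\top\Sigma^{-1}Z_n+o_\P(1)$. The three conclusions follow. \qed

\subsection{Proof of Proposition~\ref{prop:ring}}

We use two priors with matching moments, as in \cite{LNS}. Let $q$ be the odd element of $\{m+1,m+2\}$. For $0\le j\le q$, give the point $1/3+j/(3q)$ the mass $2^{1-q}\binom qj$. The even indices define a probability law $\Pi_0$, and the odd indices define a probability law $\Pi_1$.

The difference between the $\Pi_1$- and $\Pi_0$-expectations of a function is $2^{1-q}$ times its $q$th finite difference with step $1/(3q)$. Thus the two laws have the same first $m$ moments. For $\eta(p)=\log\{p/(1-p)\}$, we have
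\[
\eta^{(q)}(p)=(q-1)!\,\{p^{-q}+(1-p)^{-q}\}\ge2^{q+1}(q-1)!.
\]
By the mean value theorem for finite differences, the means $\bar\eta_a=\E_{\Pi_a}\eta$ satisfy
\[
\gamma:=\bar\eta_1-\bar\eta_0\ge4(q-1)!\,(3q)^{-q}\ge\frac4q(3\ee)^{-q}\ge10^{-q}\ge10^{-m-2}.
\]

Under prior $a\in\{0,1\}$, draw $p_1,\dots,p_n$ independently from $\Pi_a$. Put $v=n^{-1}\sum_i\eta(p_i)$, and choose $u$ with $u_i-u_{i+1}=\eta(p_i)-v$. These equations are consistent around the ring. Team $i$ wins each home game with probability $p_i$, so $(u,v)\in\Theta$. Since the first $m$ moments agree, the data have the same law under both priors.

For some $a$, this common law gives probability at least $1/2$ to the event $|\widetilde v-\bar\eta_a|\ge\gamma/2$. Under that prior, Chebyshev's inequality gives $\P\{|v-\bar\eta_a|>\gamma/4\}\le16/(n\gamma^2)\le1/4$. Hence $|\widetilde v-v|\ge\gamma/4\ge10^{-m-3}$ with probability at least $1/4$. \qed

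\section{Deterministic and random designs}\label{app:design}

For weights $w$ on pairs, a vector $\alpha\in\R^n$, a number $t>0$ and a set $\Omega\subseteq\R$, put
\[
Q_w(\alpha)=\sum w_{e,ij}\Big\{\frac{(\alpha_i-\alpha_j)^2}{t^2}\wedge1\Big\},\qquad
B_w(\alpha,\Omega)=\sum w_{e,ij}\,\mathbb I\{\alpha_i\notin\Omega\text{ or }\alpha_j\notin\Omega\}.
\]
The first lemma shows that a vector of small truncated energy is concentrated in a few windows. It is similar in spirit to the step approximation of \cite{Kwok}.

\begin{lemma}\label{lem:window}
For any nonnegative weights with $\lambda_{k+1}>0$, there is a union $\Omega$ of at most $2k$ intervals of length $2t$ such that $B_w(\alpha,\Omega)\le16\,Q_w(\alpha)/\lambda_{k+1}$.
\end{lemma}

\begin{proof}
Let $\deg(i)$ be the weighted degree, and put $\|f\|_w^2=\sum_i\deg(i)f_i^2$. By the spectral theorem, there is a projection $\Pi$ of rank $k$, orthogonal for this norm, such that
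\begin{equation}\label{eq:poinc}
\lambda_{k+1}\big(\|f\|_w^2-\|\Pi f\|_w^2\big)\le\sum w_{e,ij}(f_i-f_j)^2\qquad\text{for all }f.
\end{equation}
For $l\in\Z$, define $f^l_i=(1-|\alpha_i/t-l|)_+$. The functions $f^l$ with $l$ even have disjoint supports. At most two of them contribute to any given pair, so the right sides of \eqref{eq:poinc} sum to at most $2Q_w(\alpha)$.

These functions are also orthogonal. Hence the ratios $\|\Pi f^l\|_w^2/\|f^l\|_w^2$, over the nonzero $f^l$, lie in $[0,1]$ and sum to at most $k$. It follows that $\sum_{l\text{ even}}\|\Pi f^l\|^2_w$ is at most the sum of the $k$ largest values of $\|f^l\|_w^2$. Discard those $k$ indices. The remaining values sum to at most $2Q_w(\alpha)/\lambda_{k+1}$.

Do the same for odd $l$, and let $\Omega$ be the union of the intervals $[t(l-1),t(l+1)]$ over the discarded indices. If $\alpha_i\notin\Omega$, then an integer $l$ nearest to $\alpha_i/t$ was not discarded, and $f_i^l\ge1/2$. Thus $\sum_{i:\,\alpha_i\notin\Omega}\deg(i)\le16\,Q_w(\alpha)/\lambda_{k+1}$.
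\end{proof}

\begin{lemma}\label{lem:collapse}
Let $\|b\|=1$, $L\ge2$ and $t=L/(16k)$. Suppose that $F(\alpha):=\sum w_{e,ij}\{\rho_{e,ij}(b,\alpha)^2\wedge L^2\}\le W$. Then $Q_w(\alpha)\le4W/t^2$. Moreover, for every union $\Omega$ of at most $2k$ intervals of length $2t$,
\[
b^\top\I b\le F(\alpha)+Q_w(\alpha)+B_w(\alpha,\Omega).
\]
\end{lemma}

\begin{proof}
For a given pair, write $\rho=\rho_{e,ij}(b,\alpha)$ and $x=b^\top(X_{e,i}-X_{e,j})\in[-1,1]$. The first claim follows from $(\alpha_i-\alpha_j)^2\wedge t^2\le2(\rho^2\wedge L^2)+2$.

Let $\Omega'=\Omega+[-t,t]$, which has length at most $8kt=L/2$. Let $\widetilde\alpha_i$ be the length of $\Omega'\cap(-\infty,\alpha_i]$, and write $\widetilde\rho=\rho_{e,ij}(b,\widetilde\alpha)$. Then $|\widetilde\rho|\le1+L/2\le L$.

If $\alpha_i,\alpha_j\in\Omega$ and $|\alpha_i-\alpha_j|\le t$, then $\widetilde\rho=\rho$, so $\widetilde\rho^2=\rho^2\wedge L^2$. The other pairs have total weight at most $Q_w(\alpha)+B_w(\alpha,\Omega)$. On them, $\widetilde\rho$ lies between $x$ and $\rho$, because $\widetilde\alpha_i$ is a nondecreasing $1$-Lipschitz function of $\alpha_i$. Hence $\widetilde\rho^2\le(\rho^2\wedge L^2)+1$. Now use $\widetilde\alpha$ in \eqref{eq:I}.
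\end{proof}

\subsection{Proof of Proposition~\ref{prop:spec}}

Since $F(0)\le W$, the infimum defining $J_L(b)$ may be restricted to vectors with $F(\alpha)\le W$. Lemmas~\ref{lem:window} and \ref{lem:collapse} then give
\[
b^\top\I b-J_L(b)\le\Big(1+\frac{16}{\lambda_{k+1}}\Big)\frac{4W}{t^2}\le\frac{Ck^2W}{\lambda_{k+1}L^2}.
\]
Let $\varepsilon$ be the ratio in \eqref{eq:speccond}, and choose $L^2=\varepsilon^{-1/4}k^2/\lambda_{k+1}$. The bound becomes $C\varepsilon^{1/4}W$, and $L^4K\log D/D=\varepsilon^{1/2}$. \qed

\subsection{Proof of Proposition~\ref{prop:cov}}

Let $w^0$ be the weights at $(u^*,0)$, which are deterministic. Each weight is a sum of products of at most $M$ choice probabilities. Therefore $\ee^{-MR}\le w_{e,ij}/w^0_{e,ij}\le\ee^{MR}$.

If $x\in[-1,1]$ is random with variance at least $\sigma^2$, then $\E\{(x-a)^2\wedge1\}\ge\sigma^2/9$ for every real $a$. Indeed, the truncated square equals $1$ when $|a|>2$, and it is at least $(x-a)^2/9$ otherwise. Apply Lemma~\ref{lem:ulln} with weights $w^0/M$ and $\beta=(b,\alpha)$. With probability at least $1-\ee^{-n}$, for all unit vectors $b$,
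\[
J_1(b)\ge\ee^{-MR}\big(\sigma^2W_0/9-C\sqrt{nW_0}\big)\ge cW.
\]
This proves the proposition. \qed

\subsection{Proof of Theorem~\ref{thm:random}}

Put $\bar W=n\bar D$. Apply Lemma~\ref{lem:ulln} to the random edges, giving each pair the weight $M^{-2}$ and the vector $(\one_i,\one_j)\in\R^{2n}$. With probability at least $1-\ee^{-n}$, for all $f,g\in\R^n$,
\begin{equation}\label{eq:transfer}
\bigg|\sum_{(e,i,j)}\{(f_i+g_j)^2\wedge1\}-\sum_{i<j}\bar w_{ij}\{(f_i+g_j)^2\wedge1\}\bigg|\le\zeta:=\frac{C\bar W}{\sqrt{\bar D}}.
\end{equation}
We work on this event. The parameters are bounded, so $w_{e,ij}\asymp1$ for any covariates. Taking $f\equiv g\equiv1$ in \eqref{eq:transfer} gives $W\asymp\bar W$. In particular, \eqref{eq:K} holds for large $n$.

Take $b,L,t,\alpha$ as in Lemma~\ref{lem:collapse}. Using \eqref{eq:transfer} with $f=-g=\alpha/t$ gives $Q_{\bar w}(\alpha)\le CW/t^2+\zeta$. Let $\Omega$ be the set given by Lemma~\ref{lem:window} for the weights $\bar w$. Using \eqref{eq:transfer} with $f_i=g_i=\mathbb I\{\alpha_i\notin\Omega\}$ gives
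\[
B_w(\alpha,\Omega)\le C\{B_{\bar w}(\alpha,\Omega)+\zeta\}\le\frac{C}{\bar\lambda_{k+1}}\Big(\frac W{t^2}+\zeta\Big).
\]
By Lemma~\ref{lem:collapse}, for all covariates and all unit vectors $b$,
\[
b^\top\I b-J_L(b)\le\frac{CW}{\bar\lambda_{k+1}}\Big(\frac{k^2}{L^2}+\frac1{\sqrt{\bar D}}\Big).
\]
Choose $L$ as in the proof of Proposition~\ref{prop:spec}, with $\bar\lambda_{k+1}$ and $\bar D$ in place of $\lambda_{k+1}$ and $D$. Then Assumption~\ref{ass:stable} holds with deterministic error bounds.

Theorem~\ref{thm:eff} thus applies along every sequence of designs satisfying \eqref{eq:transfer} and Assumption~\ref{ass:nondeg}. Its conclusions therefore hold uniformly over such designs. These designs have probability tending to one, which completes the proof. \qed

\end{document}
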